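\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zn}{\mathbb{Z}_n}
\newcommand{\FTE}{\widehat{\chi_E}}
\newcommand{\FTF}{\widehat{\chi_F}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{A short proof of the classification of the cyclic groups
in which triple correlation determines every set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a subset of $\Zn$. Its $3$-deck records, for all $a$ and $b$, how
many translates of $\{0,a,b\}$ lie in $E$. Keleti and Kolountzakis, and for
odd $n$ also Pebody, found all $n$ for which this information identifies every
subset of $\Zn$ up to translation. We give a short, self-contained proof of
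the whole classification. For odd $n$ the positive part comes down to two
lemmas, which handle all admissible $n$ together and do not need Lenstra's
theorem on units. The small even cases, originally checked by computer, are
done by hand, and the counterexamples are verified by counting.
\end{abstract}

\section{Introduction to the problem and its solution}

Let $n\ge2$ and $E\subseteq\Zn$. The \emph{$3$-deck}, or \emph{triple
correlation}, of $E$ is the function
$$
N_E(a,b)=|E\cap(E-a)\cap(E-b)|\qquad(a,b\in\Zn).
$$
Translating $E$ does not change it. We call $E$ \emph{determined} if every
$F\subseteq\Zn$ with $N_F=N_E$ is a translate of $E$. The problem is to decide
for which $n$ all subsets are determined.

From the $3$-deck one reads off $|E|=N_E(0,0)$ and the $2$-deck
$\lambda_E(a)=|E\cap(E-a)|=N_E(a,0)$. These two do not distinguish $E$ from
$-E$. By inclusion--exclusion, the complement $E^c$ satisfies
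\begin{equation}\label{compl}
N_E(a,b)+N_{E^c}(a,b)=n-3|E|+\lambda_E(a)+\lambda_E(b)+\lambda_E(a-b).
\end{equation}

We recall the usual Fourier reformulation of the problem. Put
$\zeta=e^{2\pi i/n}$ and $\FTE(s)=\sum_{x\in E}\zeta^{sx}$, where $\chi_E$ is
the indicator function of $E$. Then
$$
\sum_{a,b}N_E(a,b)\,\zeta^{sa+tb}=\FTE(s)\,\FTE(t)\,\overline{\FTE(s+t)}.
$$
Suppose that $E\ne\emptyset$ and $N_F=N_E$. Taking $t=0$ gives
$|\FTF|=|\FTE|$. So the two transforms have a common support $S$, which
contains $0$. On $S$ the ratio $\varphi=\FTF/\FTE$ has modulus $1$, and
\begin{equation}\label{mult}
\varphi(s+t)=\varphi(s)\varphi(t)\qquad\text{whenever } s,\,t,\,s+t\in S.
\end{equation}
We have $F=E+\tau$ exactly when $\varphi(s)=\zeta^{\tau s}$ for all $s\in S$.

If $s\in\Zn$ has order $d$ and $j$ is prime to $d$, the automorphism
$\sigma_j$ of the field $\Q(\zeta^s)$ that sends $\zeta^s$ to $\zeta^{js}$
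also sends $\FTE(s)$ to $\FTE(js)$, and likewise for $F$. Hence $S$ contains
either all or none of the elements of any given order, and for $s\in S$
\begin{equation}\label{galois}
\varphi(js)=\sigma_j(\varphi(s)).
\end{equation}
We write $D$ for the set of orders of the elements of $S$. Note that $1\in D$.

\subsection{Previous results}

Gr\"unbaum and Moore \cite{GM} proved that for odd $n$ a set with
$\FTE(1)\neq0$ is determined. Their proof rests on a theorem of Lenstra
\cite{L} about generating the units modulo $n$ by additions and subtractions.
They also gave counterexamples for even $n\ge30$. Prime $n$ was treated by
Radcliffe and Scott \cite{RS}, and odd prime powers by Jaming and Kolountzakis
\cite{JK}. Pebody \cite{P} solved the analogous problem for nonnegative
rational-valued functions. For sets the complete answer is due to Keleti and
Kolountzakis \cite[Corollary 1.1]{KK}, and for odd $n$ independently to Pebody
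\cite{P2}.

\begin{theorem}\label{main}
All subsets of $\Zn$ are determined up to translation by their $3$-decks
precisely when $n$ is a power of an odd prime, a product of at most three odd
primes (repetitions allowed), or one of $2,4,6,8,10$.
\end{theorem}

In \cite{KK} the positive part for odd $n$ takes Lenstra's theorem, five
auxiliary facts and ten lemmas. It runs through the possible shapes of $S$,
with separate arguments for $p^2q$ and for $pqr$. The cases $n=8$ and $n=10$
are checked there by computer. That paper also allows real-valued functions in
place of $\chi_F$, and it estimates the proportion of undetermined sets. These
are separate results, which we do not discuss.

More recently, Casper and Orozco \cite{CO} and Agulnick and Busick-Warner
\cite{AB} have used the Galois action \eqref{galois} to study correlations of
higher order of rational-valued functions on finite abelian groups.

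\subsection{What is new}

We give a simpler proof of Theorem~\ref{main}. Apart from the Chinese
remainder theorem, it uses two textbook facts: the cyclotomic polynomials are
irreducible, and for odd $d$ the roots of unity in $\Q(e^{2\pi i/d})$ are the
$d$-th roots of unity and their negatives.

\begin{enumerate}
\item
For odd $n$, each $d\in D$ fixes the unknown translation modulo $d$
(Lemma~\ref{local}). Here repeated doubling, together with \eqref{galois},
replaces Lenstra's theorem. The doubling device is known; see the
reconstruction algorithm of \cite{CO}. Writing a residue as a sum of two units
is also a standard step \cite{GM,KK}.

\item
The case analysis of \cite{KK} is replaced by one statement: with any two of
its members, $D$ contains their greatest common divisor or their least common
multiple (Lemma~\ref{key}). This is the main simplification. Its closest
antecedents are Lemmas 2.15 and 2.18 of \cite{KK}, and the idea of subtracting
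two slices of $E$ comes from the latter. Our argument treats $p^2q$ and $pqr$
alike, by producing a full row and an empty column in the same rectangle.

\item
For even $n$, we describe the sets with $E+n/2=E^c$ by the lengths of their
runs. This lets us finish the small cases by hand
(Proposition~\ref{small}), and it shows why counterexamples begin at $n=12$.

\item
The two families of counterexamples (Theorems \ref{even} and \ref{odd}) are
those of \cite{KK}. We check them without the Fourier transform.
\end{enumerate}

We have not been able to consult the texts of \cite{P} and \cite{P2}, so some
of our steps for odd $n$ may have counterparts there.

\section{In which cyclic groups every set is determined}

\subsection{Positive results}

The empty set is determined, so in this subsection $E\neq\emptyset$ and
$N_F=N_E$. We keep the notation $S$, $D$, $\varphi$ of the Introduction. Our
first goal is the following.

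\begin{theorem}\label{pos}
If $n$ is odd, and is a prime power or a product of at most three primes, then
every subset of $\Zn$ is determined.
\end{theorem}

\begin{lemma}\label{local}
Let $n$ be odd and $d\in D$. There is an integer $\tau_d$ such that
$\varphi(s)=\zeta^{\tau_d s}$ for every $s\in S$ whose order divides $d$.
\end{lemma}

\begin{proof}
Fix $s_0$ of order $d$ and put $\alpha=\varphi(s_0)$. All the elements
$2^ls_0$ have order $d$, so they lie in $S$, and \eqref{mult} gives
$\varphi(2^ls_0)=\alpha^{2^l}$. Choosing $l\ge1$ with $2^l\equiv1\pmod d$ we
get $\alpha^{2^l-1}=1$. Thus $\alpha$ is a root of unity of odd order in
$\Q(\zeta^{s_0})$, and therefore $\alpha=\zeta^{\tau_ds_0}$ for some integer
$\tau_d$. By \eqref{galois}, $\varphi(s)=\zeta^{\tau_ds}$ for all $s$ of order
$d$.

Now let $s=ks_0\in S$. Every prime divisor of $d$ is at least $3$, so we can
choose $j$ different from both $0$ and $k$ modulo each of them. Then $s$ is
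the sum of the elements $js_0$ and $(k-j)s_0$, both of order $d$, and
\eqref{mult} gives the formula at $s$.
\end{proof}

\begin{lemma}\label{key}
Let $n$ be a prime power or a product of at most three primes. If $d,e\in D$,
then $\gcd(d,e)\in D$ or $\lcm(d,e)\in D$.
\end{lemma}

\begin{proof}
This is clear if $d$ and $e$ are coprime or if one divides the other. The only
other possibility is
$$
n=pqr,\qquad d=pq,\qquad e=pr,
$$
with primes $p,q,r$ and $q\ne r$; we allow $p$ to equal $q$ or $r$. Suppose
that $p\notin D$ and $n\notin D$. Fourier inversion then gives
$$
\chi_E=u+v+h,
$$
where $u$ collects the characters of order $pq$, $v$ those of order $pr$, and
$h$ those of order prime to $p$. The functions $u$ and $v$ are real and not
identically zero.

Let $Q$ and $R$ be the subgroups of orders $q$ and $r$, and let $K$ be the
Sylow $p$-subgroup. Then $Q+R=p\Zn$, so every coset of $K$ meets $Q+R$. A
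character that is nontrivial on a subgroup has sum zero on each of its cosets.
Hence
\begin{itemize}
\item $u$ is $R$-invariant and has sum zero on each coset of $Q$ and of $K$;
\item $v$ is $Q$-invariant and has sum zero on each coset of $R$ and of $K$;
\item $h$ is $K$-invariant.
\end{itemize}
For $k\in K$ write $\Delta_kw(x)=w(x+k)-w(x)$, so that
$\Delta_k\chi_E=\Delta_ku+\Delta_kv$. Summing this over $x+R$ and over $x+Q$
gives
\begin{equation}\label{rows}
\begin{aligned}
r\,\Delta_ku(x)&=|E\cap(x+k+R)|-|E\cap(x+R)|,\\
q\,\Delta_kv(x)&=|E\cap(x+k+Q)|-|E\cap(x+Q)|.
\end{aligned}
\end{equation}
So $r\Delta_ku$ and $q\Delta_ku=q\Delta_k\chi_E-q\Delta_kv$ are
integer-valued. As $q$ and $r$ are coprime, $\Delta_ku$ is integer-valued, and
then so is $\Delta_kv$. Since $|R|=r$ and $|Q|=q$, it now follows from
\eqref{rows} that
$$
\Delta_ku(x)<0\ \Longrightarrow\ x+R\subseteq E,
\qquad
\Delta_kv(y)>0\ \Longrightarrow\ y+Q\subseteq E^c.
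$$

The function $u$ is nonconstant on some coset of $K$, and this coset meets
$Q+R$. So for some $k\in K$ the function $\Delta_ku$ is not identically zero
on $Q+R$. Its sum over $Q+R$ is zero, so it is negative at some $x\in Q+R$. In
the same way $\Delta_{k'}v(y)>0$ for some $k'\in K$ and $y\in Q+R$. Thus the
rectangle $Q+R$ has a row $x+R$ inside $E$ and a column $y+Q$ outside $E$.
This is absurd, because they meet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos}]
If $d,e\in D$ and $e\mid d$, then evaluating $\varphi$ at an element of order
$e$ shows that $\tau_d\equiv\tau_e\pmod e$. For arbitrary $d,e\in D$, compare
both $\tau_d$ and $\tau_e$ with $\tau_{\gcd(d,e)}$ or with $\tau_{\lcm(d,e)}$,
whichever Lemma~\ref{key} provides. Either way
$$
\tau_d\equiv\tau_e\pmod{\gcd(d,e)}.
$$
By the Chinese remainder theorem for general moduli, there is an integer
$\tau$ with $\tau\equiv\tau_d\pmod d$ for all $d\in D$. Then
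$\varphi(s)=\zeta^{\tau s}$ on $S$, that is, $F=E+\tau$.
\end{proof}

We turn to even $n=2m$. Call $E$ \emph{antiperiodic} if $E+m=E^c$. For such a
set, colour $E$ black and $E^c$ white, and cut the cycle $\Zn$ into maximal
runs of one colour. The shift by $m$ preserves the cuts and exchanges the
colours. So the lengths of the runs, in cyclic order, are
$$
l_1,\dots,l_j,\ l_1,\dots,l_j,\qquad\text{with $j$ odd and } l_1+\dots+l_j=m,
$$
and each $l_i$ is used once in each colour. We call $(l_1,\dots,l_j)$, taken
up to cyclic shifts, the \emph{type} of $E$. Every such sequence is a type,
and two antiperiodic sets are translates exactly when their types agree.

\begin{proposition}\label{small}
If $n\in\{2,4,6,8,10\}$, then every subset of $\Zn$ is determined.
\end{proposition}

\begin{proof}
By \eqref{compl} we may pass to complements, so assume $|E|\le m$. If
$|E|\le3$, then $N_F=N_E$ shows that $F$ contains a translate of $E$, and
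$|F|=|E|$ forces equality. This leaves $m\in\{4,5\}$ and $4\le|E|\le m$.

Suppose first that $1,2\in S$. Every nonzero residue other than $m$ has the
same order as $1$ or $2$, so $S$ omits at most $m$. Put $\alpha=\varphi(1)$;
then $\varphi(2)=\alpha^2$. Going from $0$ to $n$ through $S$ in steps of $1$
or $2$, we get from \eqref{mult} that $\varphi(s)=\alpha^s$ on $S$ and that
$\alpha^n=1$. So $F$ is a translate of $E$.

Suppose now that $\FTE(1)=0$ or $\FTE(2)=0$. We claim that the numbers
$c(x)=\chi_E(x)+\chi_E(x+m)$ all have the same parity.
\begin{itemize}
\item
Let $n=8$. Since $1,\zeta,\zeta^2,\zeta^3$ are independent over $\Q$,
$\FTE(1)=0$ gives $\chi_E(x)=\chi_E(x+4)$ for all $x$. And $\FTE(2)=0$ gives
$c(0)=c(2)$ and $c(1)=c(3)$, whence $c(0)+c(1)=|E|/2=2$.
\item
Let $n=10$. Both $\FTE(1)$ and $\FTE(2)$ are combinations of the five fifth
roots of unity, with the coefficients $\chi_E(x)\mp\chi_E(x+5)$, $x$ even.
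Such a combination vanishes only if its coefficients are all equal.
\end{itemize}
This proves the claim, so $E+m=E$ or $E+m=E^c$. The same then holds for $F$,
since $|F|=|E|$ and $\lambda_F(m)=\lambda_E(m)$.

If $E+m=E$, then $E=\{x,y\}+\{0,m\}$ for some $x,y$. The set $F$ contains a
translate of $\{x,y\}$, hence one of $E$, and we are done. If $E$ is
antiperiodic, its type is one of
$$
(4),\ (2,1,1)\quad\text{for } m=4;\qquad
(5),\ (3,1,1),\ (2,2,1),\ (1,1,1,1,1)\quad\text{for } m=5.
$$
The deck gives the number $j=|E|-\lambda_E(1)$ of black runs, and $N_E(1,2)$
tells whether some run has length at least $3$. This identifies the type.
\end{proof}

\subsection{Negative results}

For $m\le5$ every type is a cyclic shift of its reverse. From $m=6$ on this
fails, and counterexamples appear.

\begin{theorem}\label{even}
If $n=2m$ and $m\ge6$, then some subset of $\Zn$ is not determined.
\end{theorem}

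\begin{proof}
Let $E$ be antiperiodic of type $(1,2,m-3)$. Then $-E$ is antiperiodic of type
$(m-3,2,1)$. The three entries are distinct, so the types differ and $-E$ is
not a translate of $E$. An antiperiodic set has the same $3$-deck as its
complement, so \eqref{compl} expresses its $3$-deck through its size and its
$2$-deck. These agree for $E$ and $-E$, and therefore $N_{-E}=N_E$.
\end{proof}

\begin{theorem}\label{odd}
If $n=pqrd$, where $p\neq q$ are primes and $r,d>1$, then some subset of $\Zn$
is not determined.
\end{theorem}

\begin{proof}
Let $H=d\Zn$, and let $P$ and $Q$ be its subgroups of orders $p$ and $q$. The
set $T=\{0,d,\dots,(r-1)d\}$ represents the cosets of $P+Q=rd\Zn$ in $H$. Put
$$
A=T+Q,\qquad B=T+P.
$$
Each coset of $P$ in $H$ contains exactly one point of $A$, and each coset of
$Q$ in $H$ contains exactly one point of $B$. Consider the disjoint unions
$$
E=A\cup(B+1),\qquad F=A\cup(B+1+d).
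$$

The number $N_E(a,b)$ splits into eight terms, each the size of an
intersection of three translates of $A$ or $B$. Passing from $E$ to $F$ moves
the translates of $B$ by $d$. This does not affect the terms involving only
$A$ or only $B$. In a term with two translates of $A$ and one of $B$, the
first two intersect in a union $X$ of cosets of $Q$, so
$$
|X\cap(B+y)|=|X\cap(H+y)|/q.
$$
This is unchanged when $y$ is replaced by $y+d$. In a term with two translates
of $B$, we may instead move the translate of $A$ by $-d$ and argue in the same
way with $P$. Hence $N_F=N_E$.

Suppose that $F=E+\tau$. Both sets have $qr$ points in $H$, $pr$ points in
$H+1$, and no others. So $\tau\in H$, $A+\tau=A$ and $B+\tau=B+d$. The points
$x\in A$ with $x-d\notin A$ are exactly those of $Q$, so $\tau\in Q$. Likewise
$\tau-d\in P$. Thus $d\in P+Q=rd\Zn$, contradicting $r>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
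The listed values of $n$ are covered by Theorem~\ref{pos} and
Proposition~\ref{small}. Any other even $n$ falls under Theorem~\ref{even}.
Any other odd $n$ has two distinct prime divisors and at least four prime
factors counted with multiplicity, so it falls under Theorem~\ref{odd}.
\end{proof}

\end{document}
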